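# On Synthesis of Resynchronizers for Finite-Valued Two-Way Transducers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem of finding a bounded regular resynchronizer $R$ such that a two-way transducer $T_1$ is contained in $R(T_2)$ under the origin semantics. The problem is known to be decidable for unambiguous transducers and undecidable in general. We settle the functional and finite-valued cases, which were open. For ordinary two-way transducers, the problem is decidable whenever $T_2$ is finite-valued. It is PSPACE-complete when $T_2$ is $k$-valued, with $k$ fixed or given in unary, and a resynchronizer of exponential traversal always suffices. If $T_2$ may use common guess, the problem is undecidable already for functional transducers.

## 1 Introduction

The origin semantics of a transducer records, for each output letter, the input position where it was produced [3]. This information makes containment of non-deterministic two-way transducers decidable [7], but it also distinguishes transducers that differ only in their timing. Resynchronizers relax the comparison by allowing origins to move. They were defined for one-way transducers in [9]. For two-way transducers the corresponding notion is the *bounded regular resynchronizer* of [7].

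Bose, Krishna, Muscholl, Penelle and Puppis [5] asked when a suitable resynchronizer exists between two given transducers. They proved that this is decidable for unambiguous two-way transducers, and left the functional and the unrestricted cases open. Kuperberg and Martens [14] proved the unrestricted case undecidable, using a characterization of bounded resynchronizers by a quantity called *traversal*. Their table of known results leaves one further entry open: functional and finite-valued two-way transducers.

Later work addresses neighbouring questions. It is decidable whether a two-way transducer can be resynchronized into *some* one-way transducer [6]. There is a notion of delay that captures classical equivalence of deterministic two-way transducers [11], and finite-valued two-way transducers decompose into functional ones in the classical semantics [10]. Such a decomposition does not reduce our problem to the unambiguous case, because a functional transducer can have unboundedly many essentially different origin graphs on a single input (Example 4).

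In this paper we resolve the open entry. The answer depends on whether $T_2$ may use common guess, a feature that has no effect on functional transducers in the classical semantics. We prove the following:

1. Without common guess in $T_2$, synthesis is decidable for arbitrary $T_1$ and finite-valued $T_2$.
2. For $k$-valued $T_2$, with $k$ fixed or in unary, the problem is PSPACE-complete, and exponential traversal is sufficient and sometimes necessary.
3. With common guess in $T_2$, synthesis is undecidable, even if $T_1$ is deterministic and both transducers compute the same function.

The first result contains the decidability theorem of [5] for two-way transducers, including its version with common guess (Corollary 6).

## 2 Preliminaries

**Two-way transducers.** We use the model of [5]. A transducer works on $\vdash u\dashv$ with its head between two letters. Its state determines whether it reads the letter on the left or on the right. Transitions and final states have regular output languages, given by automata. The transducer is *$k$-valued* if each input has at most $k$ outputs, *functional* if it is $1$-valued, and *finite-valued* if it is $k$-valued for some $k$.

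A transducer *with common guess* [4] first chooses an annotation of the input over a finite alphabet and then runs on the annotated word. Unlike [5], we allow common guess only when we say so.

The *origin* of an output letter is the position being read when it is produced. An *origin graph* consists of an input, an output, and the origins of all output positions. We count the markers as positions. Other conventions displace origins by at most one position, which changes the distance of Section 3 by at most a linear term in the size of the transducers.

**Strips.** A *strip* of length $\ell$ is a directed graph with node set $Q\times\{0,\dots,\ell\}$. The elements of $Q$ are *names*, and $|Q|$ is the *width*. The nodes $Q\times\{z\}$ form the *cut* $z$, which is *inner* if $0<z<\ell$.

Each edge has a *position* $y\in\{1,\dots,\ell\}$, and both of its ends lie on the cuts $y-1$ and $y$. An edge is either labelled by one output letter or *silent*. The edges at position $y$ form the *slice* $y$, so a strip is a word of slices. There is one *source* on cut $0$, and there are some *sinks* on cut $\ell$.

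Paths may repeat nodes, unless they are called simple. A path from the source to a sink is *accepting*. A node or edge is *useful* if it lies on an accepting path, and a strip is *trim* if all its edges are useful. A *line* is a strip whose edges form one simple accepting path. We write $\mathrm{out}(\pi)$ for the output of a path or line, and $\mathrm{Out}(G)$ for the set of outputs of the accepting paths of $G$.

The runs of a transducer $T$ on $u$ are the accepting paths of a strip $G_T(u)$ of length $|u|+2$. Configurations lie on the inner cuts. A transition reading position $y$ is replaced by a copy of its output automaton, with auxiliary nodes on cut $y$. A fresh source leads to the initial configurations, and the final configurations lead through their output automata to a fresh sink. Each slice depends only on its input letter and the guessed annotation, if any. We regard these as part of the slice.

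A *morphism* of strips is a map on names that sends edges to edges with the same position and label, the source to the source, and sinks to sinks. A strip is *over $T$* if it has a morphism to some $G_T(u)$. If $T$ is $k$-valued, every strip over $T$ has at most $k$ outputs, so its useful cycles are silent.

A strip $H$ *covers* $G$ if there is a morphism from $H$ to $G$ such that:

- all names above sinks of $G$ are sinks of $H$;
- each useful edge of $G$ can be lifted at each reachable node of $H$ above its tail.

In that case every accepting path of $G$ lifts to $H$.

For inner cuts $z<z'$, *pumping* means replacing the slices $z+1,\dots,z'$ by $N\ge1$ copies of them. The result is denoted $G[N]$. If $G$ is over $T$, then so is $G[N]$.

**Small automata.** Throughout, *polynomial* means polynomial in the size $n$ of the transducers, the valuedness $k$, and the widths of the strips involved. *Exponential* means $2$ to a polynomial. All these polynomials can be made explicit. We assume that $n$ also bounds the width of $G_T(u)$.

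We use non-deterministic one-way automata that read tuples of annotated slices. Such an automaton is *small* if its states have polynomially many bits and its transitions, initial states and final states can be tested in polynomial space. Emptiness of a small automaton is decidable in polynomial space. If an accepting run has the same state at two inner cuts, pumping between these cuts preserves acceptance.

**Lemma 1.** *A small automaton can know, when reading slice $y$, the reachability relation of the whole strip on the cuts $0,y-1,y,\ell$. The same holds for any subgraph specified by annotations.*

*Proof.* The *left relation* at $z$ is reachability on the cuts $0$ and $z$ using positions $\le z$. The *right relation* at $z$ is reachability on the cuts $z$ and $\ell$ using positions $>z$. The left relation at $y$ is determined by the one at $y-1$ and slice $y$, and symmetrically for right relations. The automaton guesses both relations at each cut and checks these recurrences. The required relation is generated by slice $y$, the left relation at $y-1$, and the right relation at $y$. ∎

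Hence small automata can check that a strip is trim, is a line, covers another strip, or has a non-silent useful cycle. They can also check that given edges form a tree spanning the useful nodes, or that every accepting path meets a given set of nodes or edges.

## 3 Resynchronizations

**Regular resynchronizers.** A *resynchronization* $R$ is a set of pairs $(\sigma,\sigma')$ of origin graphs with the same input and the same output. We write $T_1\subseteq_o R(T_2)$ if each origin graph $\sigma'$ of $T_1$ has a partner $\sigma$ of $T_2$ with $(\sigma,\sigma')\in R$.

A *regular resynchronizer* [5, 7] defines such a set by monadic second-order (MSO) formulas with parameters. The formulas relate the old origin of each output position to its new origin. The resynchronizer is *bounded* if, for fixed parameters, only boundedly many old origins are related to any one new origin.

We need these objects only through the following characterization. In a pair $(\sigma,\sigma')$, an input position $x$ *traverses* $z$ if some output position has origin $x$ in $\sigma$ and $x'$ in $\sigma'$, with $x\le z<x'$ or $x'<z\le x$. The *traversal* of the pair is the largest number of positions that traverse the same $z$.

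**Theorem 2 (Kuperberg and Martens [14]).** *The pairs of a bounded regular resynchronizer have uniformly bounded traversal. Conversely, for every $K$ one can construct a bounded regular resynchronizer $R_K$ containing all pairs of traversal at most $K$.*

The resynchronizers of [14] have a single formula and only input parameters. As observed there, this makes no difference. Dropping the other constraints of [5] and taking the union over output types enlarges a resynchronizer and keeps it bounded.

**Distance between runs.** For a path $\pi$, let $f_\pi(y)$ be the number of letters that $\pi$ outputs at position $y$. Let $f^t_\pi(y)$ count only the first $t$ output letters. For an integer function $g$ on positions, put
$$\|g\|=\max_z|g(1)+\dots+g(z)|.$$
For accepting paths $\rho,\pi$ with the same output, put
$$\mathrm{dist}(\rho,\pi)=\max_t\|f^t_\rho-f^t_\pi\|.$$
This is the maximal weight difference of [11], taken over all output positions. In a strip of width $p$, a simple path visits each cut at most $p$ times and has at most $2p$ edges at each position.

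**Lemma 3.** *Let $\rho,\pi$ be simple accepting paths with the same input and output, in strips of width at most $n$. Let $K$ be the traversal of their origin graphs. Then $\mathrm{dist}(\rho,\pi)\le 4nK$ and $K\le(8n+4)\,\mathrm{dist}(\rho,\pi)$.*

*Proof.* Say that a cut $z$ *splits* an output position if its origin is $\le z$ in exactly one of the two paths. Let $m_z$ be the number of positions split by $z$.

The old origin of a split position traverses $z$ or $z+1$, and each input position is the origin of at most $2n$ letters. So $m_z\le4nK$. Conversely, $K\le\max_z(m_{z-1}+m_z)$.

The partial sum of $f^t_\rho-f^t_\pi$ at $z$ changes by $\pm1$ when $t$ is split, and is unchanged otherwise. Hence $\mathrm{dist}(\rho,\pi)\le\max_z m_z$.

Each path changes sides of $z$ at most $n$ times. So the output divides into at most $2n+1$ intervals on which neither path changes sides. On an interval of split positions the partial sum is strictly monotone, so the interval has length at most $2\,\mathrm{dist}(\rho,\pi)$. Thus $m_z\le(4n+2)\,\mathrm{dist}(\rho,\pi)$. ∎

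**Example 4.** Let $T$ read $a^{m_1}\#\cdots\#a^{m_r}$ and output one letter per $a$, block by block, choosing a direction for each block. Then $T$ is functional. If all blocks have length $m$, it has $2^r$ runs at pairwise distance at least $\lfloor m/2\rfloor$. By Theorem 2, Lemma 3 and the triangle inequality, no finitely ambiguous $T'$ satisfies $T\subseteq_o R(T')$ with $R$ bounded and regular.

## 4 Synthesis of Resynchronizers

We study the following problem.

> **Regular resynchronizer synthesis.**
> **Input:** two-way transducers $T_1,T_2$.
> **Question:** is there a bounded regular resynchronizer $R$ with $T_1\subseteq_o R(T_2)$?

**Theorem 5.** *Let $T_1$ be a two-way transducer, possibly with common guess, and let $T_2$ be a $k$-valued two-way transducer, both of size at most $n$. One can compute $K=2^{\mathrm{poly}(n,k)}$ such that the following conditions are equivalent, and decidable in space polynomial in $n$ and $k$:*

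1. *$T_1\subseteq_o R(T_2)$ for some bounded regular resynchronizer $R$,*
2. *$T_1\subseteq_o R_K(T_2)$.*

**Corollary 6.** *Synthesis is decidable when $T_2$ is finite-valued. This remains true if $T_2$ has common guess, provided that at most $h$ annotations of each input are accepted, for a given $h$.*

*Proof.* Since $k$-valuedness is decidable for each $k$ (see [2, 10]), we can search for a suitable $k$.

For the second claim, the $i$-th accepted annotation in lexicographic order is MSO-definable position by position. A two-way transducer can test a fixed MSO property of its current position and return there without output (see [8]). So choosing $i\le h$ at the start removes the common guess and preserves the origin graphs. ∎

We begin the proof of Theorem 5 with two simplifications. If some strip of $T_1$ has a non-silent useful cycle, then some input has infinitely many outputs and both conditions fail. This can be tested by Lemma 1, so we assume it does not happen. We also let both transducers end every output with a fresh letter, produced at the last position. This does not change distances.

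A *$D$-witness* is a line $P$ over $T_1$, on some input $u$, such that every accepting path of $G_{T_2}(u)$ with output $\mathrm{out}(P)$ is at distance more than $D$ from $P$. By Theorem 2 and Lemma 3:

- condition 1 fails if and only if $D$-witnesses exist for all $D$;
- if there is no $D$-witness, condition 2 holds with $K=(8n+4)D$.

The main task is to turn a $D$-witness, for one exponential $D$, into arbitrarily good witnesses. Roughly, a run of $T_2$ can fail to match $P$ because it is far away or because it has a different output. We describe all failures of the first kind by polynomially many counters, and we increase the counters by pumping. The loops are chosen so that all failures of the second kind persist.

### 4.1 Unfolding finite-valued transducers

A strip is *$C$-tight* if any two accepting paths $\pi,\pi'$ ending in the same sink have outputs of equal length and satisfy $\|f_\pi-f_{\pi'}\|\le C$. Adding a common prefix and suffix shows that the same then holds for any two paths with the same useful endpoints. In particular, every useful node $c$ has a *time* $\phi(c)$, which is the output length of any path from the source to $c$.

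**Lemma 7.** *For exponential $C$, a small automaton recognizes $C$-tightness among strips whose useful cycles are silent.*

*Proof.* For an accepting path $\pi$ and a cut $z$, define $x^z_\pi\in\mathbb Z^Q$ as follows. Its entry at $c$ is the number of edges of $\pi$ at positions $\le z$ that enter $(c,z)$, minus the number of those that leave it.

A *sketch* at $y$ is a simple path from the source to a sink in the graph formed by slice $y$, the left relation at $y-1$, and the right relation at $y$. Every simple accepting path contracts to a sketch, and every sketch expands to an accepting path. The sketch determines $f_\pi(y)$, $x^{y-1}_\pi$ and $x^y_\pi$, and these two vectors have entries in $\{-1,0,1\}$.

The automaton guesses a vector $\delta_z\in\mathbb Q^Q$ of polynomial bit-size at each cut. For all pairs of sketches at $y$ with the same sink, writing $\Delta^z=x^z_\pi-x^z_{\pi'}$, it checks
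$$f_\pi(y)-f_{\pi'}(y)=\delta_y\cdot\Delta^y-\delta_{y-1}\cdot\Delta^{y-1},\qquad|\delta_y\cdot\Delta^y|\le C.$$
Sketches can be enumerated in polynomial space.

Suppose the checks succeed, and take two simple accepting paths with the same sink. Then $\Delta^0=\Delta^\ell=0$, and summing over $y$ gives the tightness condition for this pair. Simple paths suffice because useful cycles are silent.

Conversely, suppose the strip is $C$-tight. Each useful edge outputs $\phi(\text{head})-\phi(\text{tail})$ letters. Hence $\sum_{y\le z}f_\pi(y)=\phi_z\cdot x^z_\pi$, where $\phi_z$ lists the times on cut $z$, with $0$ for useless nodes. So the vectors $\phi_z$ pass the checks.

Only their values on the vectors $\Delta^z$ matter, and these values are integers in $[-C,C]$. Choose a basis of the span of the $\Delta^z$ among these vectors. Cramer's rule then gives $\delta_z$ of polynomial bit-size with the same values. ∎

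The next construction is in the spirit of the coverings used to decompose finite-valued one-way transducers [16, 17]. Here it is applied to one input at a time.

**Lemma 8.** *Every strip $G$ over $T_2$ of width $p$ is covered by a trim, $C$-tight strip $H$ of width $k^2p$, where $C$ is exponential and depends only on $p,k$. Moreover, all paths from the source to a useful node $c$ of $H$ have the same output $W(c)$.*

We call $H$ the *unfolding* of $G$.

*Proof.* We first find an exponential $C_0$ such that, among any $k+1$ paths from the source to a useful node of $G$, two satisfy $\|f_\pi-f_{\pi'}\|\le C_0$.

Extend the paths by a common suffix to accepting paths, remove cycles, and view the results as lines $P_0,\dots,P_k$. Let $S_0$ be the number of states of a small automaton checking that $k+1$ strips are lines, and fix an accepting run. Put $C_0=2p(S_0+2)$.

Suppose $\|f_{P_i}-f_{P_j}\|>C_0$ for all $i<j$. For each pair $(i,j)$, the partial sums of $f_{P_i}-f_{P_j}$ take more than $S_0$ values on inner cuts. So two inner cuts have the same state and different partial sums. Insert $N_{ij}$ additional copies of the factor between them at its left end.

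Doing this for all pairs yields $k+1$ lines over $T_2$ on a common input. The difference of any two output lengths is a non-constant affine function of the numbers $N_{ij}$. Some choice makes all these differences non-zero, contradicting $k$-valuedness.

Now call two paths from the source to the same useful node *neighbours* if they have the same output and $\|f_\pi-f_{\pi'}\|\le C_0$. Consider the equivalence relation generated by this. A node admits at most $k$ outputs, and each output gives at most $k$ classes.

In a shortest chain of neighbours $\pi_0,\pi_1,\dots$, no two of $\pi_0,\pi_2,\pi_4,\dots$ are neighbours. The chain therefore has fewer than $2k$ steps, and equivalent paths satisfy $\|f_\pi-f_{\pi'}\|\le C:=2kC_0$.

The equivalence is preserved by appending a common useful edge. Take the classes as nodes of $H$, with an edge from $[\pi]$ to $[\pi e]$ for each useful edge $e$ that extends $\pi$. The paths from the source to a class are the lifts of its members, which gives all the stated properties. ∎

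### 4.2 Pumping while keeping outputs different

The *behaviour* of the factor between cuts $z\le z'$ consists of four relations on names, $\mathsf{LL},\mathsf{LR},\mathsf{RL},\mathsf{RR}$. They describe reachability from its left or right cut to its left or right cut, using only edges of the factor. The behaviour of a concatenation is determined by the behaviours of its factors. Relations are composed from left to right.

We use Jecker's Ramsey theorem [12, Theorems 1 and 2]: every sequence of $(m2^{4d^2})^{(d^2+d+2)/2}$ Boolean $d\times d$ matrices contains $m$ consecutive non-empty factors with the same idempotent product.

**Lemma 9.** *In a strip of width $p$, every set of $2^{\mathrm{poly}(p)}$ cuts contains cuts $z_0<\dots<z_8$ such that the factors between $z_i$ and $z_j$, for $i<j$, all have the same behaviour.*

*Proof.* We first make $\mathsf{LL}$ and $\mathsf{RR}$ constant on a prescribed number $m$ of cuts. Given a set $Z$, colour $z\in Z$ by $(\mathsf{RR}(\min Z,z),\mathsf{LL}(z,\max Z))$ and keep the most frequent colour $\kappa$. Split the remaining cuts into $m$ consecutive groups of equal size, and recompute the colours within each group.

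The relation $\mathsf{LL}(z,z')$ grows with $z'$, and $\mathsf{RR}(z,z')$ grows as $z$ decreases. So the new colours are contained in $\kappa$. If every group has a cut with new colour $\kappa$, these $m$ cuts are as required, by the same monotonicity. Otherwise we restart with a group whose colours are all strictly smaller. There are at most $2p^2$ restarts, so $(m2^{2p^2})^{2p^2+1}$ cuts suffice.

On the chosen cuts, $U=(\mathsf{LL}\cup\mathsf{RR})^*$ is constant. Splitting a path at its visits to a middle cut gives, for $z<z'<z''$,
$$\mathsf{LR}(z,z'')=\mathsf{LR}(z,z')\,U\,\mathsf{LR}(z',z''),\qquad\mathsf{RL}(z,z'')=\mathsf{RL}(z',z'')\,U\,\mathsf{RL}(z,z').$$
Thus $\mathsf{LR}\,U$ and the transpose of $U\,\mathsf{RL}$ are multiplicative. Apply Jecker's theorem to the block-diagonal matrices they form, to make both constant.

On the resulting cuts, $\mathsf{LR}(z_i,z_j)$ and $\mathsf{RL}(z_i,z_j)$ depend only on $j$ when $j\ge i+2$. Keep every second cut and apply the pigeonhole principle. An exponential $m$ suffices for these steps. ∎

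**Lemma 10.** *There is an exponential $\Xi$, depending only on $p,k$, with the following property. Let $P$ be a line and $G$ a strip over $T_2$, of equal length and of width at most $p$, with $\mathrm{out}(P)\notin\mathrm{Out}(G)$. Every set of $\Xi$ inner cuts contains two cuts such that pumping between them gives, for all large $N$, a line $P[N]$ with $\mathrm{out}(P[N])\notin\mathrm{Out}(G[N])$.*

*Proof.* Let $H$ be the unfolding of $G$, with constant $C$, and let $H^0$ consist of its silent edges. Fix an accepting run of a small automaton checking that $P$ is a line and that $H$ is a trim, $C$-tight cover of $G$.

Colour each cut by its state and by the list of those differences $\phi(b,z)-\phi(a,z)$, indexed by $(a,b)$, that lie in $[0,C]$. There are exponentially many colours. Apply Lemma 9 to the disjoint union of $P$, $H$ and $H^0$, to obtain cuts $z_0<\dots<z_8$ of one colour.

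Let the *block* $B_i$ be the factor between $z_{i-1}$ and $z_i$. All non-empty products of blocks have the same behaviour. Replacing $B_3B_4B_5$ by any such product preserves the properties checked by the automaton. We will pump $B_4$, and we put $V_N=B_3B_4^NB_5$.

**Moving across blocks.** For the behaviour of $H$, let
$$U=(\mathsf{LL}\cup\mathsf{RR})^*,\qquad E=U\,\mathsf{LR}\,U,\qquad E'=U\,\mathsf{RL}\,U.$$
Since $\mathsf{LR}=\mathsf{LR}\,U\,\mathsf{LR}$, we have $EE=E$, and likewise $E'E'=E'$.

If $aEb$, then inside any three consecutive blocks there is a path from $a$ on the left cut of the middle block to $b$ on its right cut. Conversely, a path inside a product of blocks, from $a$ on one block boundary to $b$ on a later one, implies $aEb$. The same facts hold leftwards for $E'$, and for the analogous relations of $H^0$.

Finally, $aEb$ implies $aEr$, $rEr$ and $rEb$ for some $r$. To see this, write $E=E^j$ for large $j$ and find a repeated name in the chain.

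**Claim.** *Two paths of $H[N]$ inside $V_N$ with the same endpoints, lying on the outer cuts of $V_N$, have the same output.*

Suppose that $\pi,\pi'$ violate the claim. Put $M=k^2+3$, and replace $B_3B_4B_5$ in $H$ by $V_N^M$. The resulting strip is trim, tight and over $T_2$, so $\pi$ and $\pi'$ have outputs of equal length.

Each of the $M$ copies of the pair extends, by a common prefix and suffix, to two accepting paths. Their outputs first differ at a fixed offset from the time of the common starting node. There are at most $k^2$ pairs of outputs, so the copies of the starting node have at most $k^2$ different times. The same follows for the copies of any node of $\pi$ or $\pi'$.

Consider such a node on a block boundary, with name $c$. We show that in the original strip $H$,
$$W(c,z_s)\text{ is the same word for all }2\le s\le6.\tag{$\star$}$$

Among the copies $2,\dots,M-1$ of the node, two have the same time. An accepting path through one of them reaches it from an outer cut of $V_N^M$. So there is a name $r$ with $rEr$ and $rEc$, or with $rE'r$ and $rE'c$.

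The two copies of $c$ are reached, by copies of one path, from two nodes named $r$ lying one block away. These two nodes therefore have the same time. They are joined by a path inside $V_N^M$, which must be silent. Hence $r$ is related to itself also by the corresponding relation of $H^0$.

It follows that in $H$ the nodes $(r,z_1),\dots,(r,z_7)$ are linked by silent paths, in this order or in the reverse order. They have a common word $W_r$. The same argument applied to the accepting path *after* $c$ gives a name $r'$ with $cEr'$ or $cE'r'$. The nodes $(r',z_1),\dots,(r',z_7)$ are silently linked in the same way and have a common word $W_{r'}$.

For $2\le s\le6$, there is thus a path $\gamma_s$ of $H$, between the cuts $z_{s-2}$ and $z_{s+2}$, from one of these $r$-nodes through $(c,z_s)$ to one of these $r'$-nodes. The paths $\gamma_2$ and $\gamma_6$ extend silently to paths with common endpoints, so $\|f_{\gamma_2}-f_{\gamma_6}\|\le C$. They lie on opposite sides of $z_4$, so $\gamma_2$ outputs at most $C$ letters. Hence $|W_{r'}|-|W_r|\le C$.

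Consequently $\phi(c,z_s)-\phi(r,z_s)$ lies in $[0,C]$. This number is recorded in the colour, so it does not depend on $s$. The words $W(c,z_s)$ are then prefixes of $W_{r'}$ of equal length, which proves $(\star)$. Write $W_c$ for the common word.

Now split $\pi$ at its visits to block boundaries. Each part is a copy of a path inside $B_3$, $B_4$ or $B_5$. By $(\star)$, a part from name $c$ to name $c'$ has an output $w$ with $W_cw=W_{c'}$. So $\mathrm{out}(\pi)$ is determined by the endpoints of $\pi$. The same formula holds for $\pi'$, a contradiction. This proves the claim.

**The pumped outputs.** For each pair in the behaviour we choose a standard path inside $V_N$, for all $N\ge1$. A pair in $\mathsf{LL}$ or $\mathsf{RR}$ is realized inside $B_3$ or $B_5$, independently of $N$.

For $(a,b)\in\mathsf{LR}$, the repetition argument above gives $r$ with $(a,r),(r,r)\in\mathsf{LR}\,U$ and $(r,b)\in\mathsf{LR}$. Cross the blocks in turn, reaching $r$ at each intermediate boundary and using the same path at every junction $B_4B_4$. The output has the form $\alpha\beta^{N-1}\gamma$. Pairs in $\mathsf{RL}$ are symmetric.

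Take a simple accepting path of $H[N]$. By the claim, replacing its maximal parts inside $V_N$ by standard paths preserves its output. There are finitely many possibilities for the parts outside $V_N$, independently of $N$. So there are finitely many expressions
$$h(N)=\alpha_0\beta_1^{N-1}\alpha_1\cdots\beta_j^{N-1}\alpha_j$$
whose values form $\mathrm{Out}(H[N])=\mathrm{Out}(G[N])$, for every $N\ge1$. Standard paths also show that the output of the line $P[N]$ is given by one such expression $h_0(N)$. By assumption, $h(1)\ne h_0(1)$ for each $h$.

It remains to see that $h(N)\ne h_0(N)$ for large $N$. This is a known fact about word equations (see [15]), and it has a short proof. Read words as numbers in a large base, using non-zero digits. Summing geometric series writes the value of $h(N)$ minus that of $h_0(N)$ as a linear combination of functions $\lambda^N$ with $\lambda>0$. The combination is non-zero at $N=1$, so its dominant term makes it non-zero for all large $N$. ∎

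### 4.3 Resynchronizing finite-valued two-way transducers

Let $P$ be a line and $H$ a trim, $C$-tight strip, of equal length and of width at most $p$. A useful node $c$ of $H$ is *$L$-far* if $\|f_\pi-f^t_P\|>L$ for all paths $\pi$ from the source to $c$ and all $0\le t\le|\mathrm{out}(P)|$.

If $c$ is not $L$-far and $\phi(c)\le|\mathrm{out}(P)|$, then every path $\pi$ from the source to $c$ satisfies
$$\|f_\pi-f_P^{\phi(c)}\|\le C+2L.\tag{$\star\star$}$$
Indeed, some path $\pi'$ to $c$ has $\|f_{\pi'}-f^t_P\|\le L$ for some $t$. Comparing total sums gives $|t-\phi(c)|\le L$, and tightness does the rest. In particular, an accepting path with output $\mathrm{out}(P)$ that avoids the $L$-far nodes is at distance at most $C+2L$ from $P$.

**Counters.** A *counter* is a function $g$ from positions to $\{-2p,\dots,2p\}$, together with a set of *marked* positions. A *segment* of $g$ is an interval that starts at position $1$ or just after a mark, and ends at the next mark.

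The *amplitude* of $g$ on an interval is the maximum minus the minimum of its partial sums on that interval, including the empty sum. Amplitude is subadditive under concatenation of intervals. Put
$$q=(2p+2)^2,\qquad L(\Lambda)=(8p+8)(\Lambda+2p).$$

**Lemma 11.** *There is a small automaton that reads $P$, $H$, a set $X$ of useful nodes of $H$, and an annotation including $q$ counters, such that the following hold for every $\Lambda\ge1$.*

1. *Suppose it accepts and all segments have amplitude at least $\Lambda$. Then every accepting path of $H$ that visits $X$ and has output $\mathrm{out}(P)$ is at distance at least $\Lambda/2-C$ from $P$.*
2. *If all nodes of $X$ are $L(\Lambda)$-far, it accepts some annotation in which all segments have amplitude at least $\Lambda$.*

*The automaton does not depend on $\Lambda$.*

*Proof.* The annotation includes a directed tree rooted at the source and spanning the useful nodes of $H$. Let $f_c$ be $f_\pi$ for the tree path $\pi$ to $c$. Let $a_z(c)$ be the last node of that path on cut $z$, or $\bot$ if there is none. Put $f_\bot=0$ and $a_z(\bot)=\bot$.

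Suppose $c$ lies on cut $x$. After its last visit to a cut, the tree path stays on the side of $c$. Hence
$$\begin{aligned}
f_c(y)&=f_{a_{y-1}(c)}(y),&a_y(c)&=a_y(a_{y-1}(c))&&\text{for }y>x,\\
f_c(y)&=f_{a_y(c)}(y),&a_{y-1}(c)&=a_{y-1}(a_y(c))&&\text{for }y\le x.
\end{aligned}$$
For nodes $b$ on the cuts $y-1$ and $y$, the values $f_b(y)$, $a_{y-1}(b)$ and $a_y(b)$ are determined by slice $y$ and the ancestor relation on these two cuts. A small automaton knows them by Lemma 1.

**Tracks.** We order merging sequences by age, as in determinization constructions. On each cut, give the tree nodes and $\bot$ distinct *forward numbers* in $\{1,\dots,p+1\}$. We require that, for $b$ on cut $y-1$ or $b=\bot$, the number of $a_y(b)$ on cut $y$ is at most that of $b$ on cut $y-1$. This is achieved from left to right, by numbering the images first, in the order of their least preimages. Define *backward numbers* symmetrically. Both numberings are part of the annotation.

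The *forward track* $i$ is the function $y\mapsto f_b(y)$, where $b$ has forward number $i$ on cut $y-1$. The *backward track* $i$ is defined likewise, with $b$ on cut $y$. A track has value $0$ where no such $b$ exists.

The node $c$ *follows* the backward track of $a_y(c)$ at positions $y\le x$, and the forward track of $a_{y-1}(c)$ at positions $y>x$. By the displayed equations, $f_c$ agrees at each position with the track followed there. By monotonicity of the numbers, the positions divide into at most $2p+2$ intervals on each of which $c$ follows one track.

Do the same for $P$, which is itself a tree. The $q$ counters are the differences of a track of $H$ and a track of $P$. A pair $(c,d)$ of tree nodes of $H$ and $P$ then follows one counter at each position, in at most $4p+4$ intervals, and $f_c-f_d$ agrees with that counter.

**The automaton.** It verifies the tree, the numberings and the counter values. It also checks the following condition:

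> For every $c\in X$ and every node $d$ of $P$, the pair $(c,d)$ follows some counter throughout an interval that contains two marks of that counter.

A violating pair can be guessed with polynomially many states. It suffices to store $a_z(c)$ and $a_z(d)$, the sides on which $c$ and $d$ lie, the current counter, and whether one of its marks has been seen in the current interval. The subset construction therefore checks the condition with polynomially many bits.

For statement 1, let the path visit $c\in X$, and choose $d$ on $P$ with the same time. Then $f_c-f_d$ agrees with a counter on a whole segment, so $\|f_c-f_d\|\ge\Lambda/2$. Passing from the tree path to the given path costs at most $C$.

For statement 2, place marks greedily, ending a segment as soon as its amplitude reaches $\Lambda$. An interval with at most one mark then has amplitude at most $2(\Lambda+2p)$. A violating pair would satisfy $\|f_c-f_d\|\le L(\Lambda)$, which is impossible for $c\in X$. ∎

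From now on, $p=k^2n$ and $C$ is the constant of Lemma 8 for strips of width $n$.

**Proposition 12.** *There is an exponential $D$, computable from $n,k$, such that the existence of a $D$-witness implies the existence of $D'$-witnesses for all $D'$.*

*Proof.* Consider a small automaton $\mathcal A$ that fixes a partition of the sinks of $H$ into *right* and *wrong* ones, and checks that:

- $P$ is a line over $T_1$, and $H$ is a trim, $C$-tight cover of $G_{T_2}(u)$, for the same input $u$;
- every path from the source to a right sink visits $X$;
- the automaton of Lemma 11 accepts.

Let $S$ be its number of states, and let $\Xi$ be given by Lemma 10 for width $p$. Put
$$\Lambda=2^{q+1}p\,(2^qS\,\Xi+1),\qquad D=C+2L(\Lambda).$$

Take a $D$-witness $P$ on an input $u$. Let $H$ be the unfolding of $G_{T_2}(u)$, and let $X$ be its set of $L(\Lambda)$-far nodes. Declare a useful sink $c$ right if $W(c)=\mathrm{out}(P)$, and all other sinks wrong.

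By $(\star\star)$ and Lemma 11, $\mathcal A$ accepts an annotation whose segments all have amplitude at least $\Lambda$. We will pump repeatedly, maintaining this invariant:

> $\mathcal A$ accepts, and no path from the source to a wrong sink has output $\mathrm{out}(P)$.

**Rounds.** Fix $\Theta\ge\Lambda$. For each counter $g_i$ we keep a lower bound $A_i$ on the amplitudes of its segments, initially $\Lambda$. Round $j$, for $j=1,\dots,q$, raises $A_j$ to $\Theta$ and halves the other bounds. Thus $\Lambda/2^q\le A_i\le\Theta$ throughout.

In round $j$ we treat the segments of $g_j$ one at a time. For $i\ne j$ we maintain that every segment of $g_i$ has amplitude at least $A_i$, except that those contained in an already treated segment need only have amplitude $A_i/2$.

**Treating one segment.** Let $I$ be an untreated segment of $g_j$. The partial sums of $g_j$ take at least $A_j/(2p)-1\ge2^qS\,\Xi$ values on the cuts strictly inside $I$.

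Attach to each such cut its state in an accepting run of $\mathcal A$, and one bit for each $i\ne j$. The bit tells whether $g_i$ has amplitude at least $A_i/2$ on the positions between its last preceding mark (or the beginning of the strip) and the cut. Choose $\Xi$ cuts with the same state, the same bits, and pairwise different partial sums of $g_j$.

Apply Lemma 10 to these cuts, the line $P$, and the strip $H$ with only its wrong sinks. We obtain a factor whose pumping preserves the invariant for all large $N$. Take such an $N\ge\Theta$, and copy the annotations along with the slices.

The factor has non-zero sum for $g_j$ and contains no mark of $g_j$. So $I$ now has amplitude at least $\Theta$, and the other segments of $g_j$ are unchanged. In particular their number is unchanged, and the round terminates.

**The other counters.** Let $i\ne j$. Suppose first that the factor contains no mark of $g_i$. Then at most one segment of $g_i$ changes. If $g_i$ sums to zero on the factor, the amplitude of that segment is unchanged. Otherwise it becomes at least $\Theta$.

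Suppose now that the factor contains a mark of $g_i$. All old segments survive, and all new ones lie inside the pumped $I$. Each new segment is either a copy of an old one inside the factor, or has the form $I_1I_2$. Here $I_1$ is the part of the factor after its last mark, and $I_2$ is the part up to and including its first mark.

If the two cuts have bit $1$, then $I_1$ has amplitude at least $A_i/2$. If they have bit $0$, consider the old segment ending with $I_2$. It is not contained in a treated segment, so its amplitude is at least $A_i$. Its part before $I_2$ has amplitude less than $A_i/2$, so $I_2$ has amplitude at least $A_i/2$. The required bounds are therefore maintained.

**The resulting witness.** After $q$ rounds, all segments have amplitude at least $\Theta/2^q$. Every run of $T_2$ on the new input with output $\mathrm{out}(P)$ lifts to $H$, ends in a right sink, and hence visits $X$. By Lemma 11 its distance from $P$ is at least $\Theta/2^{q+1}-C$. Since $\Theta$ was arbitrary, the proposition follows. ∎

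This proves the equivalence in Theorem 5, with $K=(8n+4)D$. The next proposition completes the proof of the theorem.

**Proposition 13.** *One can decide in polynomial space whether $D'$-witnesses exist for all $D'$.*

*Proof.* Put $\Lambda'=2(D+C+1)$ and $L'=L(\Lambda')$. A *certificate* consists of $P,H,X$, an annotation as in Lemma 11, and at most $k$ pairs $(e_i,Y_i)$. Here $e_i$ is a non-silent edge of $P$, and $Y_i$ is a set of non-silent edges of $H$ whose labels differ from that of $e_i$.

For each pair we form a strip $J_i$. Take $P$ and $H$ with their sources identified. Add a silent left-to-right path on a fresh name, whose last node is the only sink. Add silent edges to this path from the tails of $e_i$ and of the edges in $Y_i$. We require:

- (a) $P$ is a line over $T_1$, and $H$ is a trim, $C$-tight cover of $G_{T_2}(u)$, for the same $u$;
- (b) the automaton of Lemma 11 accepts, and all segments have amplitude at least $\Lambda'$;
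- (c) every accepting path of $H$ visits $X$ or uses an edge of some $Y_i$;
- (d) each $J_i$ is $(2C+4L')$-tight.

By Lemmas 1, 7 and 11, a small automaton recognizes certificates. To check (b), it tracks the partial sums of each segment only until the amplitude reaches $\Lambda'$. So the existence of a certificate is decidable in polynomial space.

Suppose a certificate exists. By (d), the tails of the edges in $Y_i$ have the same time as the tail of $e_i$. A path using such an edge therefore has an output different from $\mathrm{out}(P)$. By (c), every accepting path with output $\mathrm{out}(P)$ visits $X$, and by (b) it is at distance more than $D$ from $P$. So $P$ is a $D$-witness, and Proposition 12 applies.

Conversely, take a $(C+2L')$-witness $P$, the unfolding $H$, and the set $X$ of $L'$-far nodes. Then (a) holds, and (b) holds for a suitable annotation.

For each output $v_i\ne\mathrm{out}(P)$ of $H$, let $t_i$ be the length of its longest common prefix with $\mathrm{out}(P)$. Because of the fresh final letter, both words have a letter at position $t_i+1$. Let $e_i$ produce this letter in $P$. Let $Y_i$ contain the non-silent edges of $H$ with a different label whose tail has time $t_i$ and is outside $X$.

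Paths with output $\mathrm{out}(P)$ visit $X$ by $(\star\star)$. Paths with output $v_i$ visit $X$ or use $Y_i$. This gives (c). By $(\star\star)$ again, every accepting path $\pi$ of $J_i$ outputs $t_i$ letters and satisfies $\|f_\pi-f^{t_i}_P\|\le C+2L'$. This gives (d). ∎

Neither the polynomial space nor the exponential traversal can be avoided.

**Proposition 14.** *Synthesis is PSPACE-hard for classically equivalent deterministic two-way transducers. There are also positive instances of this kind, of size polynomial in $m$, that require traversal at least $2^m-2$.*

*Proof.* We reduce from emptiness of an intersection of deterministic automata, which is PSPACE-complete [13]. On input $w\#a^j$, both transducers check that all the automata accept $w$. Then $T_1$ copies $a^j$ from left to right, and $T_2$ copies it from right to left. The traversal is bounded exactly when the intersection is empty.

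For the second claim, use the alphabet $\{1,\dots,m\}$. Require, for each $i$, that the subword of letters $\ge i$ has odd length and has the letter $i$ exactly at its odd positions. These conditions can be checked in $m$ sweeps. They define a single word, of length $2^m-1$.

After the check, both transducers output one $a$ per input letter, in opposite directions. The instance is positive because the domain is finite. Every other position of the word traverses the middle one. ∎

### 4.4 Resynchronizing functional transducers with common guess

With common guess, a transducer can repeat the same choices in a second sweep. It can then cancel their effect on the output while keeping their effect on the origins. We combine this with the familiar technique of guessing an error in a computation of a counter machine, as in [1] and in Hofman's argument presented in [5].

**Theorem 15.** *Synthesis is undecidable when $T_1$ is deterministic and $T_2$ is a functional two-way transducer with common guess. This holds even if they compute the same function and the output alphabet is unary.*

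*Proof.* Consider deterministic two-counter machines started with zero counters. Each non-halting state has either one transition $\mathsf{inc}_j$, or two transitions $\mathsf{zero}_j$ and $\mathsf{dec}_j$, taken when counter $j$ is zero and positive, respectively.

The machines that halt are recursively inseparable from those that run forever with bounded counters. Indeed, a machine can simulate a Turing machine, halt on answer $0$, and enter a trivial loop on answer $1$.

**The transducers.** A *trace* is a path in the control graph from the initial to the halting state, followed by $\#$. Both transducers accept exactly the concatenations of traces. A *legal weighting* of a trace has one of three forms, with all unmentioned letters of weight $0$:

1. the letter $\#$ has weight $1$;
2. before a chosen occurrence of $\mathsf{dec}_j$, each $\mathsf{inc}_j$ has weight $1$ and each $\mathsf{dec}_j$ has weight $-1$;
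3. a chosen occurrence of $\mathsf{zero}_j$ has weight $1$, and before it each $\mathsf{dec}_j$ has weight $1$ and each $\mathsf{inc}_j$ has weight $-1$ or $0$.

Legality is a regular property. The transducer $T_1$ makes two productive left-to-right sweeps, each outputting one $a$ per letter.

The transducer $T_2$ guesses a legal weighting of every trace and verifies it silently. It then makes two productive left-to-right sweeps. On a letter of weight $w$, it outputs $a^{1+w}$ in the first sweep and $a^{1-w}$ in the second. Both transducers compute $u\mapsto a^{2|u|}$.

Number the positions of $u$ from $1$, and let $s(z)$ be the total weight of the first $z$ letters.

**Machines that run forever with counters at most $B$.** Every trace contains a first incorrect transition. If it is a decrement at zero, form 2 gives total weight $0$. If it is a zero test at value $c\ge1$, use form 3 and give weight $0$ to exactly $c-1$ earlier increments. The total weight is again $0$.

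In both cases all partial sums lie in $[-B,B]$. So every input has a weighting with $|s(z)|\le B$ for all $z$ and $s(|u|)=0$. The output positions with origin at most $z$ are then
$$[1,z]\cup[|u|+1,|u|+z]\ \text{ in }T_1,\qquad[1,z+s(z)]\cup[|u|+1,|u|+z-s(z)]\ \text{ in }T_2.$$
Each cut splits at most $2B$ output positions. The traversal is thus at most $4B$, and the instance is positive by Theorem 2.

**Machines that halt.** On the trace of the actual computation, every legal weighting has total weight at least $1$. In form 2 the total is the counter value before a correct decrement. In form 3 it is at least $1$ minus the counter value at a correct zero test.

Let $u$ consist of $2m$ copies of this trace, and let $z=|u|/2$. Every successful run of $T_2$ has $s(z)\ge m$. So the output positions $z+1,\dots,z+m$ have origin at most $z$ in $T_2$ and greater than $z$ in $T_1$. Each input position is the origin of two letters, so at least $m/2$ positions traverse $z$. The instance is negative by Theorem 2.

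A decision procedure for synthesis would therefore separate the two classes of machines. ∎

## 5 Conclusions

We determined the decidability of regular resynchronizer synthesis for functional and finite-valued two-way transducers. For ordinary transducers the problem is decidable as soon as $T_2$ is finite-valued. It is PSPACE-complete for each fixed valuedness, and also when the valuedness is given in unary. On positive instances, the resynchronizer $R_K$ of Kuperberg and Martens works for an exponential $K$.

With common guess, the problem remains decidable for finite-valued $T_2$ when each input has boundedly many accepted guesses. Without that restriction it is undecidable already for functional transducers.

Our algorithm uses space polynomial in the valuedness, which can be much larger than the transducer. We have not determined the exact complexity when $T_2$ is only promised to be finite-valued.
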